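\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IRT}{\textup{\textsf{IRT}}}
\newcommand{\FRT}{\textup{\textsf{FRT}}}

\title{A Bid-Price Proof of Uniformly Bounded Loss\\ for Re-solving in Network Revenue Management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the network revenue management problem, in which a seller with finite capacities answers a random stream of requests one at a time. Bumpensanti and Wang showed that their policy, Infrequent Re-solving with Thresholding, has a regret bound that depends on neither the horizon nor the capacities, even when the underlying linear program is degenerate. Their proof, like the shorter proofs found for other policies, relies on a sensitivity theorem for optimal solutions of linear programs. We prove their theorem in full from linear programming duality and one Chernoff bound. The main step evaluates a single identity twice, once for the decisions that the policy plans and once for those that it makes, and subtracts. The same proof covers thresholded re-solving in every period, a case that they left open.
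\end{abstract}

\section{Introduction}

\emph{Network revenue management} (NRM) asks how to sell several perishable resources to customers who want them in bundles \citep{GvR97,TvR98}. Customers of finitely many classes arrive over a horizon of length $T$. The class fixes a bundle and a fare, and the seller must answer each request on arrival. In the airline application the resources are seats on flight legs and the bundles are itineraries. The dynamic program is too large to solve for realistic networks, so one looks for simple policies whose expected revenue is provably close to optimal.

\subsection{Re-solving heuristics and their analysis}

Many such policies start from the deterministic linear program (DLP), which plans against mean demand. Following the initial plan throughout loses $O(\sqrt T)$ \citep{GvR97}. \citet{RW08} reduce the loss to $o(\sqrt T)$ by re-solving once. \citet{JK12} obtain $O(1)$ by re-solving repeatedly, provided that the DLP is nondegenerate.

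\citet{BW20} remove that proviso with the policy \textsf{Infrequent Re-solving with Thresholding} (\IRT). Their proof uses a sensitivity theorem of \citet{RW08} to place a hindsight-optimal solution near the DLP solution, and shows that this solution probably remains attainable after each epoch. It then passes through a chain of auxiliary policies and ends with a separate bound for static allocation.

The simplest analysis we know that does not assume nondegeneracy is that of \citet{VB21}; see also \citet{VBG21}. It concerns a different policy, which re-solves at every arrival. It too needs a hindsight-optimal solution near the DLP solution, and takes it from the Lipschitz theorem of \citet{MS87}. That theorem is also used in the recent analysis of \citet{LZ26}.

\subsection{Main contributions}

We prove the theorem of \citet{BW20} for their policy and their benchmark, uniformly over horizons and capacities (Theorem~\ref{thm:irt}). The proof never compares the optimal solutions of two linear programs, so it neither cites nor reproves a sensitivity theorem.

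Instead, we charge each decision its reduced cost under a hindsight-optimal vector of bid prices. The total charge on the part of the plan that is still unused at the end of an epoch is at most the forecast error, which has order $\sqrt\tau$ when time $\tau$ remains. Thresholding leaves at least order $\tau^{7/12}$ unused units of every action that the policy takes. Reduced costs come from a finite set, so those actions must cost exactly zero. The auxiliary policies and the analysis of static allocation are not needed either.

The proof uses the re-solving schedule only through two inequalities. It therefore gives the same bound for \textsf{Frequent Re-solving with Thresholding} (\FRT), for which \citet{BW20} had only numerical evidence (Theorem~\ref{thm:frt}). We do not know of an earlier proof for \FRT.

\subsection{Other related work}

Several of our ingredients are borrowed. The slack of order $\tau^{7/12}$ is the design principle of \citet{BW20}. Telescoping the hindsight value along the path of the policy appears in their proof, and in general form as the compensated coupling of \citet{VB21}. Measuring regret by reduced costs is also known: \citet{CLY24} do so with the DLP prices, and hindsight prices appear in work on continuous fares \citep{Bray25,CW25}. Finiteness arguments for polyhedra go back at least to \citet{Hoffman52} and underlie the sensitivity theorems themselves. What we add is inequality~\eqref{eq:key} and its use in place of those theorems.

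Uniformly bounded regret for the multisecretary problem is due to \citet{AG19}. Other policies with bounded regret and few LP solves are given by \citet{BF25} and \citet{LWZ24}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Inequalities between vectors hold entrywise. The smallest and largest entries of $\lambda$ are $\lambda_{\min}$ and $\lambda_{\max}$.

\section{Problem Formulation and LP Bounds}

Customers of class $j\in[n]$ arrive on $[0,T]$ as a Poisson process of rate $\lambda_j>0$, independently across classes. Accepting one earns $r_j\ge0$ and consumes the resource vector $A_j\in\R^m_+$. Let $A$ be the matrix with columns $A_j$. A policy is \emph{admissible} if it does not use future information and its total consumption never exceeds the capacity $C\in\R^m_+$. We write $v^\pi$ for the expected revenue of a policy $\pi$.

\subsection{Deterministic LP and hindsight optimum}

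For $C\in\R^m_+$ and $d\in\R^n_+$, let
\begin{equation}\label{eq:lp}
V(C,d)=\max\{r^\top y : Ay\le C,\ 0\le y\le d\}.
\end{equation}
The DLP with time $\tau$ remaining is the case $d=\tau\lambda$. The \emph{hindsight optimum} is $v^{\mathrm{HO}}=\E[V(C,D^0)]$, where $D^0$ counts the arrivals of each class in $[0,T]$. No admissible policy earns more than $v^{\mathrm{HO}}$ in expectation. Hence the \emph{regret} $v^{\mathrm{HO}}-v^\pi$ bounds the loss of $\pi$ against the optimal policy.

\subsection{Bid prices}

For a vector $\mu\in\R^m_+$ of bid prices, define
\[
W_\mu(C,d)=\mu^\top C+\sum_{j=1}^n(r_j-\mu^\top A_j)^+d_j .
\]
By LP duality, $V(C,d)$ is the minimum of $\mu^\top C+\eta^\top d$ over the polyhedron $\{(\mu,\eta)\ge0: A^\top\mu+\eta\ge r\}$, and the minimum is attained at a vertex \citep[Chapters 2 and 4]{BT97}. This polyhedron does not involve $(C,d)$, and for given $\mu$ a best choice of $\eta_j$ is $(r_j-\mu^\top A_j)^+$. So the $\mu$-parts of the vertices form a finite set $M$, determined by $A$ and $r$, with
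\begin{equation}\label{eq:dual}
V(C,d)=\min_{\mu\in M}W_\mu(C,d)\qquad\text{for all }C,d\ge0 .
\end{equation}

There are $2n$ \emph{actions}: action $j$ accepts a customer of class $j$, and action $n+j$ rejects one. Their \emph{reduced costs} are
\[
c^\mu_j=(\mu^\top A_j-r_j)^+,\qquad c^\mu_{n+j}=(r_j-\mu^\top A_j)^+ .
\]
Let $\delta>0$ be the smallest positive entry of the vectors $c^\mu$, $\mu\in M$, with $\delta=1$ if there is none. Since $\mu^\top A_j+c^\mu_{n+j}=r_j+c^\mu_j$, every vector $z=(a,b)\in\R^n\times\R^n$ of acceptances and rejections satisfies
\begin{equation}\label{eq:identity}
W_\mu(C,d)=r^\top a+(c^\mu)^\top z+W_\mu(C-Aa,\ d-a-b).
\end{equation}

\section{Uniformly Bounded Loss under Infrequent Re-solving}\label{sec:irt}

\subsection{Definition of the \IRT\ algorithm}\label{sec:def}

Let $K=\lceil\log\log T/\log(6/5)\rceil$, with $K=0$ if $T\le e$. Put $\tau_u=T^{(5/6)^u}$ for $0\le u\le K$, and $\tau_{K+1}=0$. Epoch $u$ is the interval $[T-\tau_u,T-\tau_{u+1})$, and $C^u$ is the capacity left when it starts. In epoch $u<K$, the policy of \citet{BW20} acts as follows.
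\begin{enumerate}
\item \emph{Re-solve.} Find an optimal solution $y^u$ of the program $V(C^u,\tau_u\lambda)$, breaking ties by any non-anticipating rule.
\item \emph{Threshold.} For each class $j$, let $q=y^u_j/(\tau_u\lambda_j)$ and
\begin{equation}\label{eq:threshold}
p=\begin{cases}0&\text{if }q<\tau_u^{-1/4},\\ 1&\text{if }q>1-\tau_u^{-1/4},\\ q&\text{otherwise,}\end{cases}
\end{equation}
where the first case that applies is used.
\item \emph{Allocate.} For each arrival of class $j$, independently propose acceptance with probability $p$ and rejection with probability $1-p$. Follow the proposal, except that a customer who does not fit is rejected.
\end{enumerate}
Epoch $K$ is the same, with $p=q$.

\subsection{Analysis of the \IRT\ policy}

\begin{theorem}[\citealp{BW20}]\label{thm:irt}
There is a finite constant $R$, depending only on $\lambda$, $r$ and $A$, such that $v^{\mathrm{HO}}-v^{\IRT}\le R$ for every horizon $T$ and every capacity vector $C$.
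\end{theorem}

Let $N$ be the first index with $\tau_N<100$. Since $\tau_K\le e$, we have $N\le K$, so every epoch $u<N$ uses thresholds. Moreover,
\begin{equation}\label{eq:schedule}
\tau_u^{5/6}\le\tau_{u+1}\le\tau_u-1\qquad\text{for all }u<N.
\end{equation}
Let $D^u\in\R^n_+$ count the arrivals from the start of epoch $u$ until time $T$. For $u<N$ we compare two vectors in $\R^{2n}_+$. The \emph{plan} $w^u=(y^u,\tau_u\lambda-y^u)$ lists the actions that the DLP prescribes for the whole remaining horizon. The vector $Z^u=(a^u,b^u)$ counts the actions proposed during epoch $u$. Let $\bar Z^u$ be the mean of $Z^u$ given the history at the start of the epoch, including $y^u$. Finally, set
\begin{equation}\label{eq:eps}
\varepsilon=\frac{\delta\lambda_{\min}}{\delta+\|r\|_1},\qquad\text{so that}\qquad \varepsilon\|r\|_1=\delta(\lambda_{\min}-\varepsilon).
\end{equation}

\begin{definition}
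An epoch $u<N$ is \emph{typical} if every entry of $Z^u-\bar Z^u$ and of $D^u-\tau_u\lambda$ has absolute value strictly less than $\varepsilon\tau_u^{7/12}$.
\end{definition}

\begin{proposition}\label{prop:epoch}
In a typical epoch $u$ every proposal is followed, and
\begin{equation}\label{eq:noloss}
V(C^u,D^u)=r^\top a^u+V(C^{u+1},D^{u+1}).
\end{equation}
\end{proposition}

Thus typical epochs lose nothing against hindsight. To prove the theorem, we give up all revenue from the first atypical epoch onward. This costs little, because an epoch is very unlikely to be atypical unless it starts near the end of the horizon. Both proofs are in Appendix~\ref{app:proofs}.

\section{Analysis of Frequent Re-solving with Thresholding}

The \FRT\ policy applies the three steps of Section~\ref{sec:def} once per unit of time, so that $\tau_u=T-u$.

\begin{theorem}\label{thm:frt}
Let $T=\tau_0>\dots>\tau_N$ be a deterministic schedule that satisfies \eqref{eq:schedule}, where $N$ is the first index with $\tau_N<100$. Every admissible policy that applies the three steps in each epoch $u<N$ has regret at most the constant $R$ in \eqref{eq:R}. In particular, $v^{\mathrm{HO}}-v^{\FRT}\le R$ for all $T$ and $C$.
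\end{theorem}

\begin{proof}
The appendices use no other property of the policy. The schedule of \FRT\ satisfies \eqref{eq:schedule} because $\tau^{5/6}\le\tau/2\le\tau-1$ for $\tau\ge100$.
\end{proof}

\section{Conclusion and Discussion}

Thresholding keeps the policy from taking any action that the plan is about to run out of. A hindsight-optimal vector of bid prices then assigns zero cost to everything the policy does in a typical epoch. It does not matter which vector this is, or whether it is unique, so degeneracy plays no part. The argument also supports the conclusion that \citet{BW20} drew from their simulations: the bound comes from the thresholds, and re-solving more often, up to once per period, preserves it.

\appendix

\section{Proofs for Section~\ref{sec:irt}}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:irt}}

Let $U$ be the first atypical epoch, with $U=N$ if there is none. Summing \eqref{eq:noloss} over $u<U$ gives
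\[
V(C,D^0)-\sum_{u<U}r^\top a^u=V(C^U,D^U)\le r^\top D^U .
\]
The sum on the left is revenue that the policy collects, so the regret is at most $\E[r^\top D^U]$.

The variable $D^u_j$ is Poisson with mean $\lambda_j\tau_u$, so $\E[(D^u_j)^2]\le(\lambda_{\max}\tau_u+1)^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:tail},
\begin{align*}
\E[D^U_j]&\le\E[D^N_j]+\sum_{u<N}\E\bigl[D^u_j\,\mathbf 1\{u\text{ is atypical}\}\bigr]\\
&\le100\lambda_{\max}+\sqrt{6n}\sum_{u<N}(\lambda_{\max}\tau_u+1)\,e^{-\kappa\tau_u^{1/6}/2},
\end{align*}
where $\kappa=\varepsilon^2/(4\lambda_{\max})$. By \eqref{eq:schedule}, each interval $[k,k+1)$ contains at most one $\tau_u$ with $u<N$. Hence the regret is at most
\begin{equation}\label{eq:R}
R=\|r\|_1\Bigl(100\lambda_{\max}+\sqrt{6n}\sum_{k=100}^\infty\bigl(\lambda_{\max}(k+1)+1\bigr)e^{-\kappa k^{1/6}/2}\Bigr).
\end{equation}
The series converges, and $R$ involves neither $T$ nor $C$. \qed

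\subsection{Proof of Proposition~\ref{prop:epoch}}

We drop the index $u$ and write $d=\tau\lambda$, $C'=C^{u+1}$ and $D'=D^{u+1}$. Since the epoch is typical, Lemma~\ref{lem:slack} gives
\begin{equation}\label{eq:unused}
w_i-Z_i>(\lambda_{\min}-\varepsilon)\tau^{7/12}\ge0\qquad\text{whenever }Z_i>0 .
\end{equation}
As $w\ge0$, it follows that $Z\le w$, and so $Aa\le Ay\le C$. Thus all the proposed acceptances fit, and $(C',D')=(C-Aa,\,D-a-b)$.

By \eqref{eq:dual}, we can choose $\mu\in M$ with $W_\mu(C',D')=V(C',D')$. Write $W=W_\mu$ and $c=c^\mu$. Apply \eqref{eq:identity} first to the actions $Z$ and then to the plan $w$:
\begin{align}
W(C,D)&=r^\top a+c^\top Z+V(C',D')\ \le\ V(C,D)+c^\top Z,\label{eq:actual}\\
W(C,d)&=r^\top y+c^\top w+\mu^\top(C-Ay)\ \ge\ V(C,d)+c^\top w.\label{eq:planned}
\end{align}
The first inequality holds because adding $a$ to a feasible solution for $(C',D')$ gives one for $(C,D)$. The second holds because $y$ is feasible and optimal for $(C,d)$.

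Raising the demand of class $j$ by $h\ge0$ raises each of $W(C,\cdot)$ and $V(C,\cdot)$ by an amount in $[0,r_jh]$. For $W$ this is immediate from the formula. For $V$, the feasible set grows, and any new feasible solution becomes an old one when its $j$th entry is lowered by at most $h$. So $G=W(C,\cdot)-V(C,\cdot)$ changes by at most $r_jh$ in absolute value. Subtracting \eqref{eq:actual} from \eqref{eq:planned} now gives
\begin{equation}\label{eq:key}
\sum_{i=1}^{2n}c_i(w_i-Z_i)\ \le\ G(d)-G(D)\ \le\ \sum_{j=1}^n r_j|D_j-d_j| .
\end{equation}

By typicality and \eqref{eq:eps}, the right side is at most $\delta(\lambda_{\min}-\varepsilon)\tau^{7/12}$. Every term on the left is nonnegative. A term with $c_i>0$ and $Z_i>0$ would exceed this bound by itself, by \eqref{eq:unused} and $c_i\ge\delta$. Therefore $c^\top Z=0$. Since $V(C,D)\le W(C,D)$, equality holds throughout \eqref{eq:actual}, which proves \eqref{eq:noloss}. \qed

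\begin{remark}
The number $\delta$ can be small when fares nearly tie. Theorem~\ref{thm:irt} allows this dependence, but it can also be removed. A feasible point of \eqref{eq:lp} is optimal exactly when $r$ lies in the cone generated by the outward normals of its tight constraints. There are finitely many such cones, so the vectors $r\ge0$ fall into finitely many groups, within each of which the optimal sets agree for all $(C,d)$. The policy depends on $r$ only through these sets. So does \eqref{eq:noloss}, which says that some optimal solution for $(C,D)$ lies between $a$ and $D-b$. We may therefore take the least value of $\varepsilon$ over one representative of each group. Then $R$ is $\|r\|_1$ times a constant that depends only on $A$ and $\lambda$.
\end{remark}

\section{Lemmas}

\begin{lemma}\label{lem:slack}
If action $i$ has positive proposal probability in an epoch $u<N$, then $w^u_i-\bar Z^u_i\ge\lambda_{\min}\tau_u^{7/12}$.
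\end{lemma}

\begin{proof}
Write $\tau=\tau_u\ge100$. Let $j$ be the class of action $i$, let $q=w^u_i/(\tau\lambda_j)$ be its planned share, and let $p>0$ be its proposal probability. Since $\tau^{-1/4}<1/2$, rule \eqref{eq:threshold} is symmetric under $(q,p)\mapsto(1-q,1-p)$, so it holds for rejections as well as acceptances. We have $\bar Z^u_i=\lambda_jp(\tau-\tau_{u+1})$, so \eqref{eq:schedule} gives
\[
(w^u_i-\bar Z^u_i)/\lambda_j\ \ge\ p\,\tau^{5/6}-(p-q)\tau .
\]
If $p=q\ge\tau^{-1/4}$, the right side is at least $\tau^{7/12}$. Otherwise $p=1$ and $p-q<\tau^{-1/4}$, so it is at least $\tau^{5/6}-\tau^{3/4}=\tau^{7/12}(\tau^{1/4}-\tau^{1/6})$. The last factor is increasing for $\tau\ge1$, and at $\tau=100$ it exceeds $3.16-2.16=1$.
\end{proof}

\begin{lemma}\label{lem:tail}
An epoch $u<N$ is atypical with probability at most $6n\,e^{-\kappa\tau_u^{1/6}}$, where $\kappa=\varepsilon^2/(4\lambda_{\max})$.
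\end{lemma}

\begin{proof}
Write $\tau=\tau_u$ and condition on the history at the start of the epoch. By Poisson thinning, each of the $3n$ entries $X$ of $Z^u$ and $D^u$ is Poisson with some mean $\nu\le\lambda_{\max}\tau$. For $|s|\le1$,
\[
\E\bigl[e^{s(X-\nu)}\bigr]=e^{\nu(e^s-1-s)}\le e^{\lambda_{\max}\tau s^2}.
\]
Take $s=\pm\varepsilon\tau^{-5/12}/(2\lambda_{\max})$, which is allowed because $\varepsilon\le\lambda_{\min}$. Markov's inequality gives $\Prob(|X-\nu|\ge\varepsilon\tau^{7/12})\le2e^{-\kappa\tau^{1/6}}$. A union bound over the $3n$ entries completes the proof.
\end{proof}

\end{document}
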